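\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf A short proof of existence and uniqueness of the very singular
profile for fast diffusion with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and elementary proof is given of the theorem of Iagar and
Lauren\c{c}ot stating that
\[
\partial_t u-\Delta_p u+|\nabla u|^q=0 \quad\hbox{in } (0,\infty)\times\real^N
\]
has exactly one radially symmetric self-similar very singular solution when
$2N/(N+1)<p<2$ and $p/2<q<p-N/(N+1)$, and identifying its behavior at
infinity. The proof uses neither parabolic estimates nor the linearized
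equation.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 35K67, 35K92, 35C06, 34B40.

\medskip

\noindent{\bf Keywords:} very singular solution, fast $p$-Laplacian, gradient
absorption, shooting, sliding method.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the equation
\begin{equation}\label{PDE}
\partial_t u-\Delta_p u+|\nabla u|^q=0,\qquad (t,x)\in(0,\infty)\times\real^N,
\end{equation}
neither diffusion nor absorption prevails at large times when
\begin{equation}\label{range}
\frac{2N}{N+1}<p<2,\qquad \frac p2<q<p-\frac{N}{N+1}.
\end{equation}
Nonnegative solutions with rapidly decaying initial data then approach a
\emph{very singular solution} \cite{IL14}. This is a solution which, as
$t\to0$, tends to zero uniformly outside every ball centered at the origin,
while its mass in that ball tends to infinity. Such solutions were discovered
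by Brezis, Peletier, and Terman \cite{BPT} for the heat equation with
absorption. For the $p$-Laplacian with $p<2$ and a zero-order absorption they
were studied by Chen, Qi, and Wang \cite{CQW}.

The function $u(t,x)=t^{-\alpha}f(|x|t^{-\beta})$, where
\[
\alpha:=\frac{p-q}{2q-p},\qquad \beta:=\frac{q-p+1}{2q-p},
\]
solves \eqref{PDE} when its profile $f$ satisfies
\begin{equation}\label{ODE}
(|f'|^{p-2}f')'+\frac{N-1}{r}|f'|^{p-2}f'+\alpha f+\beta rf'-|f'|^q=0
\ \hbox{ in }(0,\infty),\qquad f'(0)=0.
\end{equation}
Solutions are understood in the classical sense: $f\in C^1([0,\infty))$ and
$|f'|^{p-2}f'\in C^1((0,\infty))$. Two decay exponents play a role, namely
\[
\nu:=\frac{\alpha}{\beta}=\frac{p-q}{q-p+1},\qquad \mu:=\frac{p}{2-p},
\]
and $u$ vanishes away from the origin as $t\to0$ precisely when
$r^\nu f(r)\to0$ as $r\to\infty$. Our purpose is to give a simple proof of the
following result of Iagar and Lauren\c{c}ot \cite[Theorem~1.1]{IL13}.

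\begin{theorem}\label{th:main}
Let $N\ge1$ and let $p,q$ satisfy \eqref{range}. Then \eqref{ODE} has exactly
one nonnegative solution $f\not\equiv0$ such that
\begin{equation}\label{decay}
\lim_{r\to\infty}r^{(p-q)/(q-p+1)}f(r)=0.
\end{equation}
This solution is positive, and
\begin{equation}\label{wstar}
\lim_{r\to\infty}r^{p/(2-p)}f(r)=w^*:=
\left(\frac{\mu^{p-1}(\mu-N)}{\beta\mu-\alpha}\right)^{1/(2-p)}.
\end{equation}
\end{theorem}

Since $\mu>N$ and $\alpha>N\beta$, the mass of the corresponding $u$ is a
finite positive multiple of $t^{N\beta-\alpha}$, and $u$ is indeed very
singular.

The case $q>1$ of Theorem~\ref{th:main} is due to Shi \cite{Shi}. The proof of
the general case in \cite{IL13} follows the scheme of \cite{CQW} and classifies
all solutions according to the value of $f(0)$. It uses gradient estimates for
viscosity solutions to \eqref{PDE} from \cite{IL12}, a monotonicity lemma for
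the linearized equation, the precise asymptotics of the slowly decaying
solutions, and an analysis of the linearized equation at infinity. The later
uniqueness theorem for general very singular solutions \cite{IL14} takes
Theorem~\ref{th:main} as an input.

None of these four tools is needed below, and the only outside result we use is
the Cauchy--Lipschitz theory. After the preliminaries of
Section~\ref{sec:basic}, we show in Section~\ref{sec:decay} that $r^\mu f$ obeys
a universal bound, both for solutions which reach zero and for those satisfying
\eqref{decay}. This makes it unnecessary to study slowly decaying solutions. We
also show that $r^\mu f$ is nondecreasing when $f$ stays positive, a Riccati
blow-up argument taking the place of the gradient estimates. These two facts
give \eqref{wstar} and, in Section~\ref{sec:exist}, existence. Uniqueness is
obtained in Section~\ref{sec:uniq} by rescaling one profile, dividing it by
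another, and looking at the maximum of the quotient. The classification of the
remaining solutions in \cite{IL13} is not part of Theorem~\ref{th:main} and is
not reproved here.

Several ingredients come from earlier work. Shooting for very singular profiles
goes back to \cite{BPT}. The unknowns $r^\mu f$ and $-rf'/f$, and the device of
differentiating the equation at a critical point, are used in \cite{CQW,IL13}.
An autonomous system akin to \eqref{eqL}--\eqref{eqYZ} appears in \cite{IL24}
for $q<p/2$. Lemma~\ref{le:basic} is a reduced form of
\cite[Lemmas~2.1 and~2.2]{IL13}, and the two ends of the shooting range are
handled as in \cite{Shi,IL13}, through the equation without absorption and a
bound on the slope. Lemma~\ref{le:bound} has a parabolic counterpart in the
tail estimates of \cite{IL14}. The conclusion of Lemma~\ref{le:mono}, obtained
in \cite{IL13} from the gradient estimates, is the profile form of the
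inequality $(2-p)t\partial_tu\le u$ of B\'enilan--Crandall type \cite{BC}.
Finally, Section~\ref{sec:uniq} is a variant of the sliding method of
Berestycki and Nirenberg \cite{BN} in the variable $\log r$; see
\cite{YY,ILS} for related rescaling arguments for compactly supported profiles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The self-similar very singular profile}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We shall use freely the following consequences of \eqref{range} and of the
definitions:
\begin{gather*}
1<p<2,\qquad p-1<q<p,\qquad 1\le N<\nu<\mu,\\
\beta(\mu-\nu)=\frac1{2-p},\qquad (p-1)\mu+p=\mu.
\end{gather*}
It is convenient to put a coefficient $\e\ge0$ in front of the absorption. With
$F:=-|f'|^{p-2}f'$, we consider for $a\ge0$ the problem
\begin{equation}\label{IVP}
(r^{N-1}F)'=r^{N-1}\big(\alpha f+\beta rf'-\e|f'|^q\big),\qquad
f(0)=a,\quad f'(0)=0,
\end{equation}
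so that \eqref{ODE} corresponds to $\e=1$. Setting
$\phi(z):=|z|^{(2-p)/(p-1)}z$, it is equivalent to
\begin{equation}\label{Volterra}
\begin{split}
f(r)&=a-\int_0^r\phi(F(s))\,ds,\\
F(r)&=\int_0^r\Big(\frac sr\Big)^{N-1}
\Big[\alpha f(s)-\beta s\,\phi(F(s))-\e|F(s)|^{q/(p-1)}\Big]\,ds.
\end{split}
\end{equation}
The kernel is bounded by $1$, and the nonlinearities are locally Lipschitz
because $p<2$ and $q>p-1$. Picard iteration and Gronwall's lemma therefore give
a unique maximal solution $f=f(\cdot;a,\e)$. It can be continued as long as
$(f,F)$ stays bounded, and it depends continuously on $(a,\e)$, uniformly on
compact subsets of its interval of existence. For $a=0$ it is identically zero.
From now on $a>0$, and $[0,R)$, with $R=R(a,\e)\in(0,\infty]$, denotes the
largest interval on which $f$ exists and is positive.

Direct substitution gives the scaling law
\begin{equation}\label{scaling}
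\lambda^\mu f(\lambda r;a,\e)=f(r;\lambda^\mu a,\lambda^{-\sigma}\e),
\qquad \lambda>0,\qquad \sigma:=\frac{2q-p}{2-p}>0.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Basic properties of $f(\cdot;a,\e)$}\label{sec:basic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{le:basic}
Let $a>0$ and $\e\ge0$.
\begin{itemize}
\item[(i)] We have $f'<0$ and $\e|f'|^q\le\alpha a$ in $(0,R)$. If $R<\infty$,
then $f$ extends beyond $R$, with $f(R)=0$ and $f'(R)<0$.
\item[(ii)] If $\tilde\e>\e$, then $f(r;a,\tilde\e)>f(r;a,\e)$ for all small
$r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{Volterra}, $F(r)\sim\alpha ar/N$ as $r\to0$. At a first zero of
$F$ in $(0,R)$ we would have $F'=\alpha f>0$, which is impossible. Thus $F>0$
and $f'<0$ in $(0,R)$, and \eqref{IVP} gives
\[
F'<\alpha a-\e F^{q/(p-1)}\quad\hbox{in }(0,R).
\]
Hence $\e|f'|^q=\e F^{q/(p-1)}$ never reaches $\alpha a$, and
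$F(r)\le\alpha ar$. If $R<\infty$, then $(f,F)$ is bounded on $[0,R)$, so the
solution extends beyond $R$ and $f(R)=0$. Moreover $F(R)>0$, since otherwise
uniqueness for the Cauchy problem at $r=R$ would force $f\equiv0$.

(ii) Let $\tilde f:=f(\cdot;a,\tilde\e)$,
$\tilde F:=-|\tilde f'|^{p-2}\tilde f'$, and
$\gamma(r):=(\alpha ar/N)^{1/(p-1)}$. As $r\to0$, both $|f'|$ and $|\tilde f'|$
are equivalent to $\gamma$. So $f-\tilde f$ and $r(f'-\tilde f')$ are
$O(r\gamma)=O(\gamma^p)=o(\gamma^q)$, and \eqref{IVP} yields
\[
\big(r^{N-1}(F-\tilde F)\big)'=(\tilde\e-\e+o(1))\,r^{N-1}\gamma^q.
\]
For small $r>0$ we thus have $F>\tilde F$, that is, $f'<\tilde f'$, and the
claim follows.
\end{proof}

By Lemma~\ref{le:basic}~(i), the nontrivial nonnegative solutions to
\eqref{ODE} are exactly the functions $f(\cdot;a,1)$ with $a>0$ and
$R(a,1)=\infty$. In addition, $f$ is smooth in $(0,R)$, where we define
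\[
\Lambda:=-\frac{rf'}{f}>0,\qquad Y:=(r^\mu f)^{2-p}>0,\qquad
Z:=\e\,(r^\nu f)^{q-p+1}\ge0.
\]
A dot will denote $r\,d/dr$, the derivative with respect to $\tau:=\log r$.
Since $r^{N-1}F=r^{N-p}(\Lambda f)^{p-1}$, dividing \eqref{IVP} by $r^{N-2}F$
gives
\[
N-p+(p-1)\Big(\frac{\dot\Lambda}{\Lambda}-\Lambda\Big)
=-\beta(\Lambda-\nu)\Lambda^{1-p}Y-\Lambda^{q-p+1}Z.
\]
Rearranging, and differentiating $Y$ and $Z$, we obtain
\begin{gather}
(p-1)\dot\Lambda=(p-1)\Lambda^2+(p-N)\Lambda
-\beta(\Lambda-\nu)\Lambda^{2-p}\,Y-\Lambda^{q-p+2}Z,\label{eqL}\\
\dot Y=(2-p)(\mu-\Lambda)Y,\qquad \dot Z=(q-p+1)(\nu-\Lambda)Z.\label{eqYZ}
\end{gather}
The feature of \eqref{eqL} exploited below is that its right-hand side is
decreasing in $Z$, and also in $Y$ wherever $\Lambda>\nu$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Monotonicity and decay rate}\label{sec:decay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

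We start with a bound which depends neither on $a$ nor on $\e$.

\begin{lemma}[Universal bound]\label{le:bound}
Assume that $r^\nu f(r)\to0$ as $r\to R$, which is always the case if
$R<\infty$. Then $Y\le K:=3\mu^2$ in $(0,R)$.
\end{lemma}

\begin{proof}
Since $1/\beta=(2-p)(\mu-\nu)$, the function
\[
\Psi:=r^{-1/\beta}(Y-K)=(r^\nu f)^{2-p}-Kr^{-1/\beta}
\]
satisfies
\[
\dot\Psi=(2-p)\,r^{-1/\beta}\big[(\mu-\nu)K-(\Lambda-\nu)Y\big].
\]
It tends to $-\infty$ as $r\to0$ and has a nonpositive limit as $r\to R$. If
the lemma fails, $\Psi$ therefore has a positive maximum in $(0,R)$. At that
point $Y>K$ and $(\Lambda-\nu)Y=(\mu-\nu)K$, whence $1<\nu<\Lambda<\mu$. The
condition $\ddot\Psi\le0$ means that $(\Lambda-\nu)Y$ has a nonnegative
derivative there, so that
\[
-\dot\Lambda\le(2-p)(\Lambda-\nu)(\mu-\Lambda)<\mu^2.
\]
As $Z\ge0$ and $p-N\le p-1<1$, equation \eqref{eqL} gives at the same point
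\[
K<\frac{K\Lambda^{2-p}}{2-p}=\beta(\Lambda-\nu)\Lambda^{2-p}Y
\le(p-1)(\Lambda^2-\dot\Lambda)+(p-N)\Lambda<3\mu^2,
\]
which contradicts the choice of $K$.
\end{proof}

\begin{lemma}[Monotonicity]\label{le:mono}
If $R=\infty$, then $\Lambda\le\mu$ in $(0,\infty)$. In other words, $Y$ is
nondecreasing.
\end{lemma}

\begin{proof}
Suppose not. Since $\Lambda(r)\to0$ as $r\to0$, there is $r_1>0$ with
$\Lambda(r_1)>\mu$ and $\dot\Lambda(r_1)>0$. At a first zero of $\dot\Lambda$
in $(r_1,\infty)$ we would have $\ddot\Lambda\le0$ and $\Lambda>\mu>\nu$, hence
$\dot Y<0$ and $\dot Z\le0$ by \eqref{eqYZ}. But differentiating \eqref{eqL}
would then give
\[
(p-1)\ddot\Lambda=-\beta(\Lambda-\nu)\Lambda^{2-p}\,\dot Y
-\Lambda^{q-p+2}\dot Z>0
\]
at that point. Therefore $\Lambda$ increases on $[r_1,\infty)$. It follows
that, as $r\to\infty$, $1/\Lambda$ has a limit $\ell\in[0,1/\mu)$, and that $Y$
and $Z$ tend to zero by \eqref{eqYZ}. We divide \eqref{eqL} by $\Lambda^2$. The
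coefficients $(\Lambda-\nu)\Lambda^{-p}$ and $\Lambda^{q-p}$ are bounded on
$[r_1,\infty)$ because $p>1$ and $q<p$, so
\[
-(p-1)\frac{d}{d\tau}\Big(\frac1\Lambda\Big)\longrightarrow p-1+(p-N)\ell
\quad\hbox{as }\tau\to\infty.
\]
This limit is positive, since it is an affine function of $\ell$ which equals
$p-1>0$ at $0$ and $(\mu-N)/\mu>0$ at $1/\mu$. Hence $1/\Lambda\to-\infty$,
which is absurd.
\end{proof}

Together, the two lemmas determine the behavior at infinity.

\begin{proposition}\label{pr:tail}
If $R=\infty$ and $r^\nu f(r)\to0$ as $r\to\infty$, then $\Lambda(r)\to\mu$ and
$r^\mu f(r)\to w^*$ as $r\to\infty$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{le:bound} and~\ref{le:mono}, $0<\Lambda\le\mu$ and $Y$ has a
limit $Y_\infty\in(0,K]$, while $Z\to0$ by assumption. On $\{\tau\ge0\}$, the
nonnegative function $\mu-\Lambda$ of $\tau$ is thus integrable by
\eqref{eqYZ} and has a bounded derivative by \eqref{eqL}. Consequently it tends
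to zero. Using \eqref{eqL} again, we find
\[
(p-1)\dot\Lambda\longrightarrow\mu(\mu-N)-(\beta\mu-\alpha)\mu^{2-p}\,Y_\infty.
\]
Since $\Lambda$ is bounded, this limit vanishes, that is,
$Y_\infty=(w^*)^{2-p}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The set $A$. Existence}\label{sec:exist}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix $a=1$, take $\e$ as the shooting parameter, and set
\[
A:=\{\e\ge0\ :\ R(1,\e)<\infty\}.
\]

\begin{lemma}\label{le:A}
The set $A$ is open in $[0,\infty)$, contains $0$, and is bounded.
\end{lemma}

\begin{proof}
If $\e\in A$, then $f$ takes negative values by Lemma~\ref{le:basic}~(i). So
$A$ is open by continuous dependence.

Next, let $\e=0$ and suppose that $R=\infty$. The function
$H:=r^{N-1}F-\beta r^Nf$ satisfies $H(0)=0$ and
$H'=(\alpha-N\beta)r^{N-1}f>0$, so it is positive and increasing in
$(0,\infty)$. However, with $w:=r^\mu f$, Lemma~\ref{le:mono} gives
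\[
H=r^{N-\mu}\big[(\Lambda w)^{p-1}-\beta w\big]
\le r^{N-\mu}\max_{z\ge0}\big[(\mu z)^{p-1}-\beta z\big].
\]
The maximum is finite as $p<2$, and $r^{N-\mu}\to0$ as $r\to\infty$. This
contradiction shows that $0\in A$.

Finally, let $\e\in A$, $\e>0$, and put $L:=(\e/\alpha)^{1/q}$. By
Lemma~\ref{le:basic}~(i), $f(r)\ge1-r/L$ on $[0,R]$. Thus $R\ge L$ and
$f(L/2)\ge1/2$, and Lemma~\ref{le:bound} gives $L^p/4\le Y(L/2)\le K$. This
bounds $\e$.
\end{proof}

\begin{proposition}\label{pr:exist}
Problem \eqref{ODE} has a positive solution satisfying \eqref{decay}.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:A}, $\e_*:=\sup A$ lies in $(0,\infty)$ and not in $A$, so
$f_*:=f(\cdot;1,\e_*)$ is positive on $[0,\infty)$. Take $\e_n\in A$ with
$\e_n\to\e_*$ and fix $r>0$. By continuous dependence, $R(1,\e_n)>r$ for large
$n$, and then $r^pf(r;1,\e_n)^{2-p}\le K$ by Lemma~\ref{le:bound}. In the limit,
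$f_*(r)\le K^{1/(2-p)}r^{-\mu}$. Since $\mu>\nu$, $f_*$ satisfies
\eqref{decay}. By \eqref{scaling}, the function
$r\mapsto\lambda^\mu f_*(\lambda r)$ with $\lambda:=\e_*^{1/\sigma}$ is the
required solution.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Uniqueness}\label{sec:uniq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The point is that the scaling \eqref{scaling} with $\lambda<1$ strengthens the
absorption but does not change the limit of $r^\mu f(r)$ at infinity.

\begin{proposition}\label{pr:uniq}
Problem \eqref{ODE} has at most one positive solution satisfying \eqref{decay}.
\end{proposition}

\begin{proof}
Let $f$ and $g$ be two distinct such solutions. Their values at $0$ differ, say
$f(0)<g(0)$. Let $\Lambda,Y,Z$ be associated with $f$ and the coefficient $1$,
so that $Z>0$. By Proposition~\ref{pr:tail}, we can fix $\rho>0$ such that
$\Lambda>\nu$ on $[\rho,\infty)$.

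\smallskip

\noindent\textbf{Step 1. Choice of the scaling.} Set
$g_\lambda(r):=\lambda^\mu g(\lambda r)$. The quantity
$\max_{[0,\rho]}(g_\lambda/f)$ is continuous in $\lambda>0$, exceeds $1$ at
$\lambda=1$, and is at most $\lambda^\mu g(0)/f(\rho)$. We may thus fix
$\lambda\in(0,1)$ such that $Q:=g_\lambda/f$ satisfies
\[
\max_{[0,\rho]}Q=1.
\]
By \eqref{scaling}, $g_\lambda$ solves \eqref{IVP} with the coefficient
$\tilde\e:=\lambda^{-\sigma}>1$. By Proposition~\ref{pr:tail}, both $r^\mu f$
and $r^\mu g_\lambda$ tend to $w^*$, so $Q(r)\to1$ as $r\to\infty$. Hence $Q$
attains its supremum $m\ge1$ over $[0,\infty)$ at some point $r_0$, and
\begin{equation}\label{alt}
\hbox{either }\ m=1,\qquad\hbox{or }\ r_0>\rho\ \hbox{ and thus }\
\Lambda(r_0)>\nu.
\end{equation}

\noindent\textbf{Step 2. The maximum point.} If $r_0=0$, then $m=1$, so that
$g_\lambda(0)=f(0)$ and $g_\lambda\le f$. This contradicts
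Lemma~\ref{le:basic}~(ii). Thus $r_0>0$. Let
$\tilde\Lambda,\tilde Y,\tilde Z$ be associated with $g_\lambda$ and
$\tilde\e$. Since $d(\log Q)/d\tau=\Lambda-\tilde\Lambda$, we have at $r_0$
\[
\tilde\Lambda=\Lambda,\qquad \frac{d}{d\tau}(\Lambda-\tilde\Lambda)\le0,\qquad
\tilde Y=m^{2-p}\,Y,\qquad \tilde Z=\tilde\e\,m^{q-p+1}Z.
\]
Subtracting the equations \eqref{eqL} for $f$ and $g_\lambda$ at $r_0$, we
obtain
\[
0\ge\beta(\Lambda-\nu)\Lambda^{2-p}\,(m^{2-p}-1)\,Y
+\Lambda^{q-p+2}\,(\tilde\e\,m^{q-p+1}-1)\,Z.
\]
The first term on the right is nonnegative by \eqref{alt}, and the second is
positive because $\tilde\e>1$ and $m\ge1$. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
As noted after Lemma~\ref{le:basic}, a nontrivial nonnegative solution to
\eqref{ODE} is positive. Existence and uniqueness are therefore given by
Propositions~\ref{pr:exist} and~\ref{pr:uniq}, and \eqref{wstar} by
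Proposition~\ref{pr:tail}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
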